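\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kG}{\mathcal{G}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title[A short proof of localization on $4$ sites]
      {A short proof of the criterion for localization on $4$ sites
       of vertex-reinforced random walks on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basdevant, Schapira and Singh showed that a single parameter $\alpha_c(w)$
decides whether a vertex reinforced random walk on $\Z$ with non-decreasing
weight $w$ gets trapped on $4$ sites almost surely, with probability strictly
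between $0$ and $1$, or never. We give a short and self-contained proof of their
theorem. The size of the trap is read off from one random number, the limiting
offset between the two time-lines attached to its third site.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{vertex reinforced random walk} (VRRW) on $\Z$ with weight sequence
$w:\N\to(0,\infty)$ is a nearest neighbour process which, when choosing its next
position, gives weight $w(k)$ to a site already visited $k$ times. The model goes
back to Pemantle \cite{P}. The set $R'$ of sites visited infinitely often is an
interval, and the walk is said to \emph{localize} when this interval is finite
and non-empty.

\medskip

For linear weights, $|R'|=5$ holds with positive probability by a result of
Pemantle and Volkov \cite{PV}, and almost surely by a result of Tarr\`es
\cite{T1,T2}. Other weights were considered by Volkov \cite{V}. If $w$ is
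non-decreasing and $1/w$ is summable, the walk ends up on two sites
\cite{V,BSS}. In the complementary regime
\begin{equation}\label{div}
\sum_{n=0}^\infty \frac1{w(n)}=\infty,
\end{equation}
many sizes of $R'$ are possible \cite{BSS2}. Basdevant, Schapira and Singh
determined when the smallest of them occurs, in terms of a parameter
$\alpha_c(w)\in[0,\infty]$ defined in \eqref{alphac} below.

\begin{theo}[Basdevant, Schapira and Singh \cite{BSS}]\label{main}
Let $w$ be a non-decreasing weight sequence satisfying \eqref{div}. Then
\begin{eqnarray*}
\pp\{|R'|=4\}>0 &\Longleftrightarrow& \alpha_c(w)<\infty,\\
\pp\{|R'|=4\}=1 &\Longleftrightarrow& \alpha_c(w)=0,\\
\begin{array}{c}
|R'|\in\{4,5\}\textrm{ a.s., and each value}\\
\textrm{has positive probability}
\end{array}
&\Longleftrightarrow& 0<\alpha_c(w)<\infty.
\end{eqnarray*}
\end{theo}

The third case contains the weights of order $n\log\log n$, see \cite{BSS}.

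\medskip

The purpose of this note is to prove Theorem \ref{main} more simply. The original
proof, which is the only one we know of, analyses an urn process and transfers
the results to the VRRW by coupling walks reflected on various intervals and
started from arbitrary local times. Its two longest steps are the exclusion of
$6$ or more sites \cite[Proposition 4.7]{BSS} and the absence of atoms for a
certain limit \cite[Lemma 4.8]{BSS}.

Here we work only with the walk on $\Z$. We build it from exponential clocks, so
that each site $x$ carries two sequences $S_k^-(x)$ and $S_k^+(x)$, the times of
the successive jumps to the left and to the right. The proof rests on comparing
these sequences \emph{at the same index}. Suppose that $R'=\{a,\dots,b\}$, and let
\[
\delta=\lim_{k\to\infty}\big(S_k^-(a+2)-S_k^+(a+2)\big).
\]
We show that $\delta\ne0$, that $\delta\le\alpha_c(w)$, and that
\begin{align*}
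|R'|=4\quad&\Longrightarrow\quad -\infty<\delta\le-\alpha_c(w),\\
|R'|=5\quad&\Longrightarrow\quad |\delta|\le\alpha_c(w),\\
|R'|\ge6\quad&\Longrightarrow\quad \delta=+\infty.
\end{align*}
This rules out at once all the sizes which the theorem forbids. In particular,
the first of the two steps above needs no separate argument. The second is
replaced by Lemma \ref{tie}, which we need in any case. The statements
asserting that localization does occur then follow from one explicit event, which
involves the clocks at two sites and which the walk cannot cross.

\medskip

Several ingredients are borrowed, although we prove everything that we use. The
clock construction is Tarr\`es's variant \cite{T2} of Rubin's construction
\cite{Dav,Sel}. Its monotonicity, the idea of varying a single clock, and Lemma
\ref{limits}(a) are also due to Tarr\`es; see \cite[Lemmas 3.2 and 3.3]{BSS} for
general weights. We observe that his argument gives the stronger Lemma \ref{tie}
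at no extra cost. The comparison behind Lemma \ref{limits}(b) is close to one used
by Schapira \cite[Section 3]{Sch} in his study of localization on $5$ sites, and
the same section contains a relative of the first step of Proposition
\ref{necessary}. Lemma \ref{threshold} carries out for the walk itself the
computation done for urns in \cite[Corollary 2.2]{BSS}. Lemma \ref{barrier} and
Proposition \ref{five} are versions without coupling of arguments in
\cite[Propositions 4.5--4.7]{BSS}.

\medskip

Section \ref{sec2} introduces $\alpha_c(w)$. Section \ref{sec3} contains the
construction of the walk and the lemmas about its time-lines, from which Theorem
\ref{main} is deduced in Section \ref{sec4}. Three elementary facts about $w$ are
checked in the appendix.

\section{Weight function $w$ and the parameter $\alpha_c$}\label{sec2}

From now on, $w$ is non-decreasing and satisfies \eqref{div}, and
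$\N=\{0,1,\dots\}$. For real $t,\alpha\ge0$, put $w(t):=w(\lfloor t\rfloor)$ and
\[
W(t):=\int_0^t\frac{ds}{w(s)},\qquad u_\alpha(t):=W^{-1}(W(t)+\alpha).
\]
The function $W$ is a concave increasing bijection of $\R_+$. The critical
parameter is
\begin{equation}\label{alphac}
\alpha_c=\alpha_c(w):=\inf\{\alpha\ge0:\ I_\alpha<\infty\},
\qquad\textrm{where}\quad I_\alpha:=\int_0^\infty\frac{dt}{w(u_\alpha(t))}
\end{equation}
and $\inf\emptyset=\infty$. Note that $I_0=\infty$ and that $I_\alpha$ is
non-increasing in $\alpha$. We shall often assume that
\begin{equation}\label{square}
\sum_{n=0}^\infty\frac1{w(n)^2}<\infty.
\end{equation}
The following lemma is proved in the appendix.

\begin{lem}\label{elem}\leavevmode
\begin{enumerate}
\item[(a)] For $\alpha\ge0$, each of the series $\sum_k 1/w(u_\alpha(k))$ and
$\sum_k 1/w(k+1+u_\alpha(k))$ converges if and only if $I_\alpha<\infty$.
\item[(b)] If $\alpha_c<\infty$, then \eqref{square} holds, and
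$\sum_k1/w(u_\alpha(k))\to0$ as $\alpha\to\infty$.
\item[(c)] If $w$ is unbounded and $0\le z_0<z_1<\cdots$ are integers, then
\[
\sum_{k\ge0}\Big(\frac1{w(k)}-\frac1{w(z_k)}\Big)
=\sum_{j\in\N\setminus\{z_0,z_1,\dots\}}\frac1{w(j)}.
\]
\end{enumerate}
\end{lem}

\section{Vertex reinforced random walk}\label{sec3}

\subsection{The VRRW}
The walk starts from $X_0=0$. With $Z_n(y):=\sum_{i=0}^n1_{\{X_i=y\}}$, its
transitions are given, on $\{X_n=x\}$, by
\begin{equation}\label{trans}
\pp\{X_{n+1}=x\pm1\mid X_0,\dots,X_n\}
=\frac{w(Z_n(x\pm1))}{w(Z_n(x-1))+w(Z_n(x+1))}.
\end{equation}
We write $R^\circ:=\{x:\ x-1\in R'\textrm{ and }x+1\in R'\}\subset R'$ for the
interior of $R'$.

Say that the walk is in \emph{state} $(x,l,r)$ at time $n$ if $X_n=x$ and it has
so far jumped $l$ times from $x$ to $x-1$ and $r$ times from $x$ to $x+1$. At such
a time we define
\[
z_l^-(x):=Z_n(x-1),\qquad z_r^+(x):=Z_n(x+1).
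\]
This is consistent: between two visits to $x$ with the same value of $r$, the walk
does not visit $x+1$, and likewise on the left. The sequences $z^\pm(x)$, finite
or infinite, are strictly increasing, so that $z_k^\pm(x)\ge k$. Let
\[
Y^\pm(x):=\sum_k\frac1{w(z_k^\pm(x))},
\]
where $k\ge0$ runs over the indices for which a $(k+1)$-th jump from $x$ to
$x\pm1$ takes place.

\subsection{Time-line construction of the VRRW}
Let $\xi=(\xi_k^\pm(x),\,k\ge0,\,x\in\Z)$ be a family of positive numbers. We call
$(\xi_k^\pm(x),\,k\ge0)$ the \emph{clocks at $x$}. Set
\[
S_k^\pm(x):=\sum_{i=0}^k\frac{\xi_i^\pm(x)}{w(z_i^\pm(x))},
\]
and build a path step by step with the following rule:
\begin{quote}
\emph{from state $(x,l,r)$, jump to the right if $S_r^+(x)<S_l^-(x)$, and to the
left otherwise.}
\end{quote}
Both sums only involve values $z_i^\pm(x)$ which are already defined.

We take the $\xi_k^\pm(x)$ to be independent exponential variables with mean $1$.
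The path is then a VRRW \cite{T2}. Indeed, let the walk move in continuous time,
and leave state $(x,l,r)$ when the total time it has spent at $x$ reaches
$S_l^-(x)\wedge S_r^+(x)$. By the lack of memory of the exponential law, given the
past at the moment the walk enters this state, the times remaining until
$S_l^-(x)$ and $S_r^+(x)$ are independent exponential variables with rates
$w(z_l^-(x))$ and $w(z_r^+(x))$. This gives \eqref{trans}. It also shows that
a.s.\ no equality occurs in the rule, so every almost sure statement below has a
mirror image, with left and right exchanged.

\begin{lem}\label{tie}
Almost surely, there is no $x\in R^\circ$ such that $S_k^-(x)-S_k^+(x)\to0$ as
$k\to\infty$.
\end{lem}

\begin{proof}
Fix $x$. Let $\xi$ and $\tilde\xi$ be two deterministic families which agree
except that $\tilde\xi_0^+(x)>\xi_0^+(x)$, and let $X$ and $\tilde X$ be the
corresponding paths. Call a state a \emph{conflict} if both paths go through it,
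$X$ leaving it to the left and $\tilde X$ to the right. We note that
\begin{itemize}
\item[$(*)$] if both paths leave some site at least $m$ times, and $X$ makes more
left jumps than $\tilde X$ in the first $m$ departures, then one of these $m$
departures of $X$ is from a conflict.
\end{itemize}
It suffices to look at the first departure at which $X$ takes the lead.

Suppose that $X$ meets no conflict strictly before time $n$. We claim that
\begin{equation}\label{mono}
\tilde z_k^+(y)\le z_k^+(y)\qquad\textrm{and}\qquad\tilde z_k^-(y)\ge z_k^-(y),
\end{equation}
each inequality being valid whenever its right side is defined by time $n$ and its
left side is ever defined. Indeed, a path which is at $y$ after $k$ jumps from $y$
to $y+1$ has made $k+1_{\{y<0\}}$ jumps from $y+1$ to $y$. Hence $z_k^+(y)$ is the
number of departures from $y+1$ that $X$ needs to accumulate $k+1_{\{y<0\}}$ left
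jumps, and similarly for $\tilde X$. If the first inequality failed, $(*)$ would
apply at $y+1$ with $m=z_k^+(y)$. In the same way, $z_k^-(y)$ is the number of
departures from $y-1$ needed to accumulate $k+1_{\{y>0\}}$ right jumps. If the
second inequality failed, $(*)$ would apply at $y-1$ with $m=\tilde z_k^-(y)$. In
both cases $X$ would have met a conflict before time $n$, which proves the claim.

Now if $(y,l,r)$ were the first conflict met by $X$, then \eqref{mono} and the
monotonicity of $w$ would give
\[
\tilde S_r^+(y)\ge S_r^+(y)\ge S_l^-(y)\ge\tilde S_l^-(y),
\]
and $\tilde X$ would jump to the left. So there is no conflict, and \eqref{mono}
holds whenever it makes sense. If $x$ is an interior site for both paths, we get,
for all $k$,
\[
\tilde S_k^+(x)-\tilde S_k^-(x)\ \ge\ S_k^+(x)-S_k^-(x)
+\frac{\tilde\xi_0^+(x)-\xi_0^+(x)}{w(z_0^+(x))},
\]
so the two differences cannot both tend to $0$. Thus, given all the other
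variables, at most one value of $\xi_0^+(x)$ realizes the event
$\{x\in R^\circ,\ S_k^-(x)-S_k^+(x)\to0\}$. By Fubini's theorem, this event has
probability $0$.
\end{proof}

\begin{cor}\label{explosion}
Almost surely, if $x$ and $x+1$ are in $R'$, then $S_k^+(x)\to\infty$ if and only
if $x\in R^\circ$.
\end{cor}

\begin{proof}
If $x\notin R^\circ$, the walk makes a finite number $l$ of left jumps from $x$,
and $S_l^-(x)$ bounds all the $S_k^+(x)$. If $x\in R^\circ$, the rule shows that
each term of either of the increasing sequences $S^\pm(x)$ is bounded by a term of
the other. They have therefore the same limit, which is infinite by Lemma
\ref{tie}.
\end{proof}

\subsection{The offset $\delta(x)$}
In this subsection we assume \eqref{square}. In particular
$W(k+1)-W(k)=1/w(k)\to0$.

Fix $x$, and let $\kG_k$ be the $\sigma$-field generated by all the variables
$\xi$ except $(\xi_i^+(x),\,i\ge k)$. The construction does not use the latter
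before $z_k^+(x)$ is defined. Hence the event that $z_k^+(x)$ is ever defined, and
its value, are $\kG_k$-measurable, whereas $\xi_k^+(x)$ is independent of $\kG_k$.
Since $z_k^+(x)\ge k$, the convergence theorem for $L^2$-bounded martingales shows
that
\begin{equation}\label{mart}
\sum_k\frac{\xi_k^+(x)-1}{w(z_k^+(x))}\quad\textrm{converges a.s.},
\end{equation}
undefined terms being counted as $0$.

\begin{lem}\label{limits}
Assume \eqref{square}. Almost surely, the following holds for all $x$.
\begin{enumerate}
\item[(a)] If $x+1\in R'$, then $Y^+(x)=\infty$ if and only if $x\in R^\circ$.
\item[(b)] If $x$ and $x+1$ are in $R'$, then
$\lambda^+(x):=\lim_k\big(W(k)-S_k^+(x)\big)$ exists in $(-\infty,\infty]$, and
$\lambda^+(x)=\infty$ if and only if $x+2\in R^\circ$.
\end{enumerate}
The mirror statements hold for $Y^-(x)$ and
$\lambda^-(x):=\lim_k\big(W(k)-S_k^-(x)\big)$.
\end{lem}

\begin{proof}
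If $x\notin R'$, then $Y^+(x)$ is a finite sum and (a) is clear. Otherwise (a)
follows from \eqref{mart} and Corollary \ref{explosion}. For (b), write
\[
W(k+1)-S_k^+(x)=\sum_{i=0}^k\Big(\frac1{w(i)}-\frac1{w(z_i^+(x))}\Big)
-\sum_{i=0}^k\frac{\xi_i^+(x)-1}{w(z_i^+(x))}.
\]
The second sum converges by \eqref{mart}. Every integer $j\ge Z_0(x+1)$ is the
local time of $x+1$ just before exactly one jump to that site, and this jump comes
either from $x$ or from $x+2$. So, by Lemma \ref{elem}(c), the first sum increases
to
\begin{equation}\label{gaps}
\sum_{i\ge0}\Big(\frac1{w(i)}-\frac1{w(z_i^+(x))}\Big)
=Y^-(x+2)+\frac{1_{\{x=-1\}}}{w(0)}.
\end{equation}
By the mirror image of (a), this is infinite if and only if $x+2\in R^\circ$.
\end{proof}

Let $x\in R^\circ$ be such that $x-2$ and $x+2$ are not both in $R^\circ$. Then one
of $\lambda^\pm(x)$ is finite, and we can define the \emph{offset}
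\[
\delta(x):=\lambda^+(x)-\lambda^-(x)
=\lim_{k\to\infty}\big(S_k^-(x)-S_k^+(x)\big)\in[-\infty,\infty].
\]

\begin{lem}\label{threshold}
Assume \eqref{square}. Almost surely, whenever $\delta(x)$ is defined,
\begin{align*}
x-2\in R'\ &\Longrightarrow\ \delta(x)\le\alpha_c,
& x-2\notin R'\ &\Longrightarrow\ \delta(x)\ge\alpha_c,\\
x+2\in R'\ &\Longrightarrow\ \delta(x)\ge-\alpha_c,
& x+2\notin R'\ &\Longrightarrow\ \delta(x)\le-\alpha_c.
\end{align*}
\end{lem}

\begin{proof}
The second line is the mirror image of the first. Let $(x,k,r_k)$ be the state
from which the walk makes its $(k+1)$-th jump from $x$ to $x-1$. Then
$r_k\to\infty$, and $S_{r_k-1}^+(x)\le S_k^-(x)\le S_{r_k}^+(x)$ as soon as
$r_k\ge1$. It follows that $W(r_k)-S_k^-(x)\to\lambda^+(x)$, and hence that
\[
W(r_k)-W(k)\longrightarrow\delta(x).
\]
Between this jump and the next return to $x$, the local time of $x$ is $k+1+r_k$.
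Thus $Y^+(x-1)$ and $\sum_k1/w(k+1+r_k)$ differ by at most one term, and Lemma
\ref{limits}(a) gives
\begin{equation}\label{crit}
x-2\in R'\quad\Longleftrightarrow\quad\sum_k\frac1{w(k+1+r_k)}=\infty.
\end{equation}
If $\delta(x)>\alpha_c$, pick $\alpha\in(\alpha_c,\delta(x))$. Then
$r_k\ge u_\alpha(k)$ for large $k$, and the series in \eqref{crit} converges by
Lemma \ref{elem}(a). If $\delta(x)<\alpha_c$, pick $\alpha\ge0$ with
$\alpha>\delta(x)$ and $I_\alpha=\infty$ (take $\alpha=0$ when $\delta(x)<0$). Then
$r_k\le u_\alpha(k)$ for large $k$, and the series diverges by the same lemma.
\end{proof}

\subsection{Barriers}
Define
\[
\sigma_k^\pm(x):=\sum_{i=0}^k\frac{\xi_i^\pm(x)}{w(i)}\ \ge\ S_k^\pm(x).
\]
These are sums of independent variables and, under \eqref{square},
$\sigma_k^\pm(x)-W(k)$ converges a.s.\ to a finite limit.

\begin{lem}\label{barrier}
Assume that $\alpha_c<\infty$ and let $\varepsilon>0$. There are events
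$\kB^+(x)$, $x\ge0$, all with the same positive probability, such that $\kB^+(x)$
depends only on the clocks at $x$ and $x+1$, and
\[
\kB^+(x)\subset\{X\textrm{ never visits }x+2\}\cap\{Y^-(x+1)\le\varepsilon\}.
\]
\end{lem}

We denote by $\kB^-(-x)$ the mirror image of $\kB^+(x)$.

\begin{proof}
By Lemma \ref{elem}(b), \eqref{square} holds and we can choose $\alpha$ with
$\sum_k1/w(u_\alpha(k))\le\varepsilon$. Let $\kB^+(x)$ be the event that
\begin{gather}
\inf_{k\ge0}\big(\sigma_k^+(x)-W(k)\big)\ >\
\alpha+\sup_{l\ge0}\big(\sigma_l^-(x)-W(l)\big),\label{B1}\\
\frac{\xi_0^+(x+1)}{w(0)}\ >\ \sum_{k\ge0}\frac{\xi_k^-(x+1)}{w(u_\alpha(k))}.
\label{B2}
\end{gather}
The two conditions are independent. Each asks one exponential variable,
$\xi_0^+(x)$ or $\xi_0^+(x+1)$, to exceed an a.s.\ finite variable independent of
it. So $\pp\{\kB^+(x)\}$ is positive, and it does not depend on $x$.

Suppose that $\kB^+(x)$ holds and that the walk, not having visited $x+2$ yet,
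jumps to the right from state $(x,l,k)$. Since $x\ge0$, we have $z_i^+(x)=i$ for
$i\le k$, so that
\[
\sigma_k^+(x)=S_k^+(x)<S_l^-(x)\le\sigma_l^-(x).
\]
By \eqref{B1}, $W(l)\ge W(k)+\alpha$, and therefore
\begin{equation}\label{lower}
z_k^-(x+1)\ge l\ge u_\alpha(k).
\end{equation}
The walk is now in state $(x+1,k,0)$, and \eqref{lower} also applies to the earlier
jumps. Thus \eqref{B2} gives $S_k^-(x+1)<S_0^+(x+1)$, and the walk steps back to
$x$. Hence $x+2$ is never visited, and $Y^-(x+1)\le\varepsilon$ by \eqref{lower}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We begin with the constraints that the size of $R'$ puts on $\alpha_c$.

\begin{prop}\label{size}
Assume \eqref{square}. Almost surely, if $R'$ is finite and non-empty, then
$|R'|\ge4$ and
\begin{enumerate}
\item[(i)] if $|R'|=4$, then $\alpha_c\le|\delta(x)|<\infty$ for both sites
$x\in R^\circ$;
\item[(ii)] if $|R'|=5$, then $\alpha_c>0$;
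\item[(iii)] if $|R'|\ge6$, then $\alpha_c=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $x-1$ and $x$ are in $R'$ and that $x-2\notin R^\circ$. Then
$\lambda^-(x)$ is finite by Lemma \ref{limits}, so $S_k^-(x)\to\infty$ by
\eqref{div}, and $x\in R^\circ$ by Corollary \ref{explosion}. Let $a:=\min R'$.
Since $a+1\in R'$, this applies to $x=a+1$ and then to $x=a+2$. Hence $|R'|\ge4$.

Now take $x=a+2$. By Lemma \ref{limits}, $\delta(x)$ is defined, and it equals
$+\infty$ if $|R'|\ge6$ and is finite otherwise. We apply Lemma \ref{threshold}.
Since $x-2\in R'$, we have $\delta(x)\le\alpha_c$, which proves (iii). If $|R'|=5$,
then $x+2\in R'$, so $|\delta(x)|\le\alpha_c$. As $\delta(x)\ne0$ by Lemma
\ref{tie}, we get (ii). If $|R'|=4$, then $x+2\notin R'$, so
$\delta(x)\le-\alpha_c$. This is (i) for $a+2$, and its mirror image is (i) for
$a+1$.
\end{proof}

\begin{prop}\label{necessary}
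If $\pp\{|R'|=4\}>0$, then $\alpha_c<\infty$.
\end{prop}

\begin{proof}
Let $J$ be an interval of four sites with $\pp\{R'=J\}>0$. By \eqref{trans}, each
of the two possible jumps at time $n$ has conditional probability at least
$w(0)/(2w(n))$. From any site of $J$, two steps in a suitable direction lead out of
$J$. Therefore
\[
\pp\{X_{2n}\in J\textrm{ for all }n\ge m\}
\le\prod_{n\ge m}\Big(1-\frac{w(0)^2}{4w(2n+1)^2}\Big).
\]
The left side is positive for some $m$, so $\sum_n1/w(2n+1)^2<\infty$. Since $w$ is
monotone, \eqref{square} holds, and Proposition \ref{size}(i) applies.
\end{proof}

\begin{prop}\label{four}
If $\alpha_c<\infty$, then $|R'|\in\{4,5\}$ a.s.\ and $\pp\{|R'|=4\}>0$. If
$\alpha_c=0$, then $|R'|=4$ a.s.
\end{prop}

\begin{proof}
Condition \eqref{square} holds by Lemma \ref{elem}(b). Take $\varepsilon=1$ in
Lemma \ref{barrier}. The events $\kB^+(0),\kB^+(2),\kB^+(4),\dots$ are independent
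and have the same positive probability, so a.s.\ one of them occurs and $X$ is
bounded above. Likewise $X$ is bounded below. Hence $R'$ is a.s.\ finite and
non-empty, and the two almost sure statements follow from Proposition \ref{size}.
Finally, $\kB^-(0)$ and $\kB^+(1)$ are independent, and on their intersection the
walk stays in $\{-1,0,1,2\}$. Thus $\pp\{|R'|=4\}>0$.
\end{proof}

\begin{prop}\label{five}
If $0<\alpha_c<\infty$, then $\pp\{|R'|=5\}>0$.
\end{prop}

\begin{proof}
Again \eqref{square} holds. Let
\[
\gamma:=\lim_{k\to\infty}\big(\sigma_k^-(0)-\sigma_k^+(0)\big)
=\sum_{k\ge0}\frac{\xi_k^-(0)-\xi_k^+(0)}{w(k)}.
\]
The first term of this series has a positive density on $\R$ and is independent of
the others, so $q:=\pp\{|\gamma|<\alpha_c/2\}>0$. Apply Lemma \ref{barrier} with
$\varepsilon=q\alpha_c/8$, and put $\kE:=\kB^-(-1)\cap\kB^+(1)$. This event has
positive probability and depends only on the clocks at $\pm1$ and $\pm2$.

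On $\kE$, the walk stays in $\{-2,\dots,2\}$. As $|R'|\ge4$, we have $0\in R^\circ$
and $\delta(0)$ is defined, a.s. By Proposition \ref{size}(i), it suffices to show
that $\pp\{|\delta(0)|<\alpha_c\mid\kE\}>0$. On $\kE$, set
\[
D^\pm:=\lim_{k\to\infty}\big(\sigma_k^\pm(0)-S_k^\pm(0)\big)
=\sum_{k\ge0}\xi_k^\pm(0)\Big(\frac1{w(k)}-\frac1{w(z_k^\pm(0))}\Big)\ge0.
\]
As seen before \eqref{mart}, $\xi_k^\pm(0)$ is independent of the pair
$(z_k^\pm(0),1_\kE)$. So \eqref{gaps} and Lemma \ref{barrier} give
\[
\E[D^\pm\mid\kE]=\E[Y^\mp(\pm2)\mid\kE]\le\varepsilon.
\]
We have $\delta(0)=\gamma+D^+-D^-$, and $\gamma$ is independent of $\kE$. By
Markov's inequality,
\[
\pp\{|\delta(0)|<\alpha_c\mid\kE\}
\ge q-\pp\{D^++D^-\ge\alpha_c/2\mid\kE\}
\ge q-\frac{4\varepsilon}{\alpha_c}=\frac q2.\qedhere
\]
\end{proof}

By Propositions \ref{necessary}, \ref{four} and \ref{five}, $|R'|=4$ a.s.\ when
$\alpha_c=0$; the law of $|R'|$ has support $\{4,5\}$ when $0<\alpha_c<\infty$; and
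$|R'|\ne4$ a.s.\ when $\alpha_c=\infty$. These three conclusions exclude one
another, so the three equivalences of Theorem \ref{main} follow.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{elem}]
(a) The function $f(t):=1/w(u_\alpha(t))$ is bounded and non-increasing, so
$I_\alpha$, $\sum_kf(k)$ and $\sum_kf(2k+1)$ are all finite or all infinite. Since
$W$ is concave and $u_\alpha(k)\ge k$,
\[
W(k+1+u_\alpha(k))\le W(u_\alpha(k))+W(2k+1)-W(k)=W(2k+1)+\alpha.
\]
Thus $u_\alpha(k)\le k+1+u_\alpha(k)\le u_\alpha(2k+1)$, which proves (a).

(b) Choose $\alpha$ with $I_\alpha<\infty$. For $t\ge0$ and $u=u_\alpha(t)$, the
monotonicity of $w$ gives
\[
\frac t{w(u)}\le I_\alpha\qquad\textrm{and}\qquad
\frac{u-t}{w(u)}\le W(u)-W(t)=\alpha.
\]
Hence $w(u)\ge u/(I_\alpha+\alpha)$ for all $u\ge u_\alpha(0)$, and \eqref{square}
follows. In particular $w$ tends to infinity, and the second assertion follows by
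dominated convergence.

(c) Write $1/w(j)=\sum_{m>j}c_m$, with $c_m:=1/w(m-1)-1/w(m)\ge0$. Since
$z_k\ge k$, the coefficient of $c_m$ on either side of the identity is
$m-\#\{k:\ z_k<m\}$.
\end{proof}

\end{document}
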